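\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{notation}[thrm]{Notation}
\newtheorem{Remarks}[thrm]{Remarks}
\newtheorem{question}[thrm]{Question}

\newcommand{\G}{\Gamma}
\newcommand{\Sg}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
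\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FC}{\operatorname{FC}}

\begin{document}

\title[Amalgams over arbitrary subgroups]{Tensor factors of group II$_1$ factors arising from amalgams over arbitrary subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be an icc group which is a non-degenerate amalgam or HNN-extension over an arbitrary subgroup $\Sg$. We show that in every tensor decomposition of $L(\G)$, one of the two factors is stably unitarily conjugate to a tensor factor of a corner of $L(\Sg)$. We use this to decide when the tensor decompositions of $L(\G)$ come from direct product decompositions of $\G$, obtaining necessary and sufficient conditions that extend a theorem of Chifan, de Santiago and Sucpikarnon. We also show that central sequences are not the only obstruction: there is an amalgam $\G$ such that $L(\G)$ is full and not prime, although no finite index subgroup of $\G$ is a nontrivial direct product.
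\end{abstract}

\maketitle

\section{Introduction}

A direct product decomposition of an icc group $\G$ gives a tensor decomposition of the II$_1$ factor $L(\G)$, and it is a basic problem to decide when there are no others. The first results were about \emph{prime} factors, those which are not tensor products of two II$_1$ factors. Popa \cite{Po83} and Ge \cite{Ge98} proved primeness for free groups, Ozawa \cite{Oz03} for hyperbolic groups, and Chifan--Houdayer \cite{CH08} and Fima \cite{Fi10} for many amalgams and HNN-extensions over small subgroups. Ozawa and Popa \cite{OP03} found the first unique prime factorization theorems. For later developments see \cite{Ho15,DHI16,dSP17,CdSS17,Dr19,IM19,Su19,CDI26,CN26}.

\subsection{Statements of main results}
Call a decomposition $L(\G)=M_1\ot M_2$ into II$_1$ factors \emph{canonical} if there are a decomposition $\G=C\times\Om$, a unitary $u\in L(\G)$ and $t>0$ with $M_1=uL(C)^tu^*$ and $M_2=uL(\Om)^{1/t}u^*$. Call $\G$ \emph{product rigid} if all such decompositions are canonical. This includes the case when $L(\G)$ is prime. Drimbe, Hoff and Ioana \cite{DHI16} proved product rigidity for the icc groups which are measure equivalent to products of non-elementary hyperbolic groups.

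We say that $\G$ \emph{splits over} $\Sg$ if either
\begin{itemize}
\item $\G=\G_1\ast_\Sg\G_2$ with $[\G_1:\Sg]\geq2$ and $[\G_2:\Sg]\geq3$, or
\item $\G={\rm HNN}(\La,\Sg,\theta)$ with $\Sg\neq\La\neq\theta(\Sg)$.
\end{itemize}
Chifan, de Santiago and Sucpikarnon \cite[Theorems A and B]{CdSS17} showed that an icc group which splits over $\Sg$ is product rigid under two hypotheses: $\Sg$ is finite-by-icc, and every corner of $L(\Sg)$ is virtually prime. To our knowledge this has remained the best result for general amalgams. Our first theorem needs no hypothesis on $\Sg$. In all the statements, an \emph{edge intersection} is an intersection of finitely many conjugates of $\Sg$, for example $\Sg$ itself.

\begin{main}\label{A}
Let $\G$ be an icc group which splits over $\Sg$, and let $L(\G)=M_1\ot M_2$ with $M_1,M_2$ of type II$_1$. Then there is $i\in\{1,2\}$ such that the following hold for every edge intersection $\Theta$.
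\begin{enumerate}
\item $M_i$ is a tensor factor of $\ell^\infty(\G/\Theta)\rtimes\G$.
\item There are a nonzero projection $f\in L(\Theta)$ and a II$_1$ subfactor $P\subset fL(\Theta)f$, stably unitarily conjugate to $M_i$, such that
\[
fL(\La)f=P\ot(P'\cap fL(\La)f)\quad\text{for every group }\Theta\leqslant\La\leqslant\G.
\]
\end{enumerate}
\end{main}

A splitting of this kind was obtained in \cite[Theorem 3.4]{CdSS17} when the vertex and edge algebras are II$_1$ factors and both indices are infinite. Theorem \ref{A} lets us identify exactly the icc groups $\Sg$ over which all amalgams are product rigid.

\begin{main}\label{B}
An icc group $\Sg$ is product rigid if and only if every icc group which splits over $\Sg$ is product rigid. More generally, an icc group which splits over a subgroup is product rigid as soon as some edge intersection is icc and product rigid.
\end{main}

Next we weaken virtual primeness to primeness and drop the finite-by-icc hypothesis. The answer then depends only on the FC-center $\FC(\Theta)$, the union of the finite conjugacy classes of $\Theta$.

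\begin{main}\label{C}
Let $\G$ be an icc group which splits over $\Sg$, and let $\Theta$ be an edge intersection such that no corner of $L(\Theta)$ is the tensor product of a II$_1$ factor and a diffuse algebra. Suppose that $L(\G)=M_1\ot M_2$ with $M_1,M_2$ of type II$_1$.
\begin{enumerate}
\item If $\FC(\Theta)$ is finite, the decomposition is canonical. Up to the order of the factors, it comes from a decomposition $\G=C\times\Om$ with $\Theta=C\times\FC(\Theta)$.
\item If $\FC(\Theta)$ is infinite, the decomposition is not canonical, and every finitely generated subgroup of $\G$ normalizes arbitrarily large finite subgroups of $\Theta$.
\end{enumerate}
In particular, $\G$ is product rigid if it is finitely generated, or not inner amenable, or if $\Theta$ is torsion free.
\end{main}

Central sequences are a known source of non-canonical decompositions, see \cite[Remarks 6.3]{CdSS17} and \cite{Ho15}. So the statement one would most like to have is that an amalgam over an arbitrary subgroup is product rigid whenever its factor is full. We disprove this by showing that case (2) of Theorem \ref{C} does occur.

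\begin{main}\label{D}
There is an icc group $\G=\G_1\ast_\Sg\G_2$, with both indices infinite, such that
\begin{enumerate}
\item $L(\G)$ is full and is the tensor product of two II$_1$ factors;
\item no finite index subgroup of $\G$ is a direct product of two nontrivial groups, and $\bigcap_{g\in\G}g\Sg g^{-1}=1$;
\item every corner of $L(\Sg)$ is virtually prime.
\end{enumerate}
\end{main}

We know of no earlier icc group, amalgam or not, whose factor is full and has a non-canonical decomposition. The closest example we know is due to Chifan and Nair \cite[Theorem F]{CN26}. They construct a group $H$ which is not virtually a product and for which $L(H)$ is a twisted group factor of $\mathbb F_\infty\times\mathbb F_\infty$. By their Theorems A and C, that factor is prime.

Combining Theorem \ref{B} with known results gives the following examples, in which the vertex groups are arbitrary.

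\begin{mcor}\label{E}
Let $\G$ be an icc group which splits over $\Sg$. Assume that
\begin{enumerate}
\item[a)] $\Sg$ is icc and measure equivalent to a finite product of non-elementary hyperbolic groups, or
\item[b)] $\Sg=A\wr G$, where $A$ is any nontrivial group and $G$ is any non-amenable group.
\end{enumerate}
Then $\G$ is product rigid. In particular, $L(\G)$ is prime if and only if $\G$ is directly indecomposable.
\end{mcor}

We do not decide whether every non-inner amenable amalgam is product rigid. This is equivalent to the same question for all non-inner amenable icc groups; see Remarks \ref{final}.

\subsection{Comments on the proofs}
For Theorem \ref{A} we start from the relation $M_i\prec L(\Sg)$, which was deduced in \cite{CdSS17} from work of Ioana and Vaes \cite{Io12,Va13}. The part of $\ell^\infty(\G/\Sg)\rtimes\G$ generated by $M_i$ and its commutant defines a sub-Markov kernel on the edges of the Bass--Serre tree. The Gaussian deformation of \cite{PS09,Si10} shows that this kernel loses only $o(n)$ of the mass of a geodesic of length $n$. Since the tree branches, the kernel must be the identity. Theorems \ref{B} and \ref{C} follow by a virtual centralizer argument of the type used in \cite{CdSS15,DHI16}.

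The idea behind Theorem \ref{D} is that a matrix algebra can be moved from one tensor factor to the other without changing their stable conjugacy classes. Suppose that $W$ is a finite group for which $L(W)$ is a matrix algebra, apart from a summand of very small trace. Then $W$ can be moved from one direct factor to the other at a very small cost. We do this infinitely many times, with summable costs. The group decomposition disappears in the limit, but the tensor decomposition survives. The tower of amalgams, and the use of an atomic subalgebra to trap central sequences, come from Vaes' example of an inner amenable group with a full factor \cite{Va09}. For fullness we also need the groups $W$ to be expanders. This excludes the affine groups of finite fields, and we construct substitutes in Section \ref{sec:finite}.

\subsection{Terminology}
Groups are countable, with the exception of one profinite group in Section \ref{sec:example}, and icc groups are infinite. The canonical unitaries of $L(\G)$ are denoted by $u_g$, its trace by $\tau$, and trace preserving conditional expectations by $E_N$. We write $\cZ(N)$, $\mathcal U(N)$ and $(N)_1$ for the center, unitary group and unit ball of $N$. A II$_1$ factor is \emph{full} if all its bounded central sequences are trivial, that is, if it does not have property Gamma. A finite von Neumann algebra is \emph{virtually prime} if no two commuting diffuse subalgebras generate a subalgebra of finite index in the sense of \cite{PP86}.

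For $H\leqslant\G$, the \emph{virtual centralizer} $vC_\G(H)$ is the group of elements of $\G$ whose orbit under conjugation by $H$ is finite. Thus $\FC(H)=H\cap vC_\G(H)$. Comparing Fourier coefficients gives $L(H)'\cap L(\G)\subset L(vC_\G(H))$. Results of \cite{CdSS17} are numbered as in its arXiv version.

\section{Intertwining and Local Tensor Factors}

\subsection{Popa's intertwining relation}
Let $P,N$ be von Neumann subalgebras of a tracial von Neumann algebra $M$, not necessarily unital. Following \cite{Po03}, we write $P\prec N$ if there are nonzero projections $p\in P$ and $q\in N$, a normal $*$-homomorphism $\phi:pPp\to qNq$ and a nonzero partial isometry $v\in qMp$ with $\phi(x)v=vx$ for all $x\in pPp$. We use two known results.

\begin{thrm}[{\cite[Theorem 3.1 and Corollary 3.3]{CdSS17}}]\label{known}
Assume one of the following.
\begin{enumerate}
\item $M=L(\G)$ and $N=L(\Sg)$, where $\G$ splits over $\Sg$.
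\item $M=N_1\ast_NN_2$ is a tracial amalgamated free product which is not amenable relative to $N$, and each $N_j$ contains a unitary $u_j$ with $E_N(u_j)=0$.
\end{enumerate}
If $A_1,A_2\subset pMp$ are commuting diffuse subalgebras and $A_1\vee A_2$ has finite index in $pMp$, then $A_i\prec N$ for some $i$.
\end{thrm}

\begin{lem}[{\cite[Lemma 2.2]{CI17}}]\label{subgroups}
If $H,K\leqslant\G$ and $L(H)\prec L(K)$ inside $L(\G)$, then $[H:H\cap gKg^{-1}]<\infty$ for some $g\in\G$.
\end{lem}

\subsection{Local tensor factors}

\begin{defn}
A \emph{local tensor factor} of a finite von Neumann algebra $N$ is a II$_1$ factor $P\subset fNf$, with unit $f$, such that $fNf$ is generated by $P$ and $P^c:=P'\cap fNf$. By uniqueness of the trace on $P$, this means that $fNf=P\ot P^c$.
\end{defn}

Let $P$ be a local tensor factor of a II$_1$ factor $M$, so that $P^c$ is a factor. For nonzero projections $p\in P$ and $r\in P^c$, the algebra $pPpr$ is again a local tensor factor. We call it a \emph{cut} of $P$. Two local tensor factors are \emph{stably unitarily conjugate}, written $P_1\sim P_2$, if they have unitarily conjugate cuts. This is an equivalence relation, because any two cuts of $P$ have unitarily conjugate further cuts. It implies $P_1\prec P_2$ and $P_2\prec P_1$.

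For two decompositions $M=P_1\ot P_1^c=P_2\ot P_2^c$ into II$_1$ factors, extending a conjugacy of cuts along matrix units shows that $P_1\sim P_2$ if and only if $P_1=uP_2^tu^*$ and $P_1^c=u(P_2^c)^{1/t}u^*$ for some $u$ and $t$. So this is the relation used in \cite{OP03,IM19}. In particular, $L(\G)=M_1\ot M_2$ is canonical if and only if one of the $M_i$ is stably unitarily conjugate to $L(C)$ for a direct factor $C$ of $\G$.

The first part of the next lemma is a special case of the splitting theorem of \cite{GK96}.

\begin{lem}\label{local}
Let $M$ be a II$_1$ factor and let $P\subset fMf$ be a II$_1$ factor with unit $f$.
\begin{enumerate}
\item If $P$ is a local tensor factor of $M$, then it is a local tensor factor of every von Neumann subalgebra $N\subset M$ which contains it.
\item Let $D\subset P'\cap fMf$ be a factor with unit $f$. If $pPpr$ is a local tensor factor of $M$ for some nonzero projections $p\in P$ and $r\in D$, then so is $P$.
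\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $E_N$ is normal and $P$-bimodular, and it sends $P'\cap fMf$ into $P'\cap fNf$.

(2) After shrinking $p$ and $r$, we may assume that they are the first diagonal elements of unital systems of matrix units in $P$ and in $D$. These give an identification $fMf=M_k(\C)\otimes M_l(\C)\otimes prMpr$ under which $P=M_k(\C)\otimes1\otimes pPpr$.
\end{proof}

\section{Splitting of Tensor Factors along the Bass--Serre Tree}

In this section we prove Theorem \ref{A}. Throughout, $\G$ is icc and $M=L(\G)=P\ot Q$, where $P$ and $Q$ are II$_1$ factors.

\begin{notation}
For an $M$-bimodule $\cH$, let $\cH^P$ be the closed span of the vectors $x\xi$ with $x\in P$ and $\xi$ a $P$-central vector. Multiplication by $Q$ on either side preserves $P$-central vectors, so $\cH^P$ is an $M$-subbimodule. A bounded bimodular map $\cH\to\mathcal K$ sends $\cH^P$ into $\mathcal K^P$.

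For a countable $\G$-set $Y$, put $\cM_Y=\ell^\infty(Y)\rtimes\G$ and $\cN_Y=P'\cap\cM_Y$. Let $\Tr$ be the trace on $\cM_Y$ given by the counting measure. The $M$-bimodule $\cH_Y=L^2(\cM_Y,\Tr)$ has the orthonormal basis $(\delta_yu_g)_{y\in Y,g\in\G}$, and we view $\ell^2(Y)$ as a subspace of it. Let $\Pi$ be the orthogonal projection onto $\cH_Y^P$, and set
\[
k(y,y')=\langle\Pi\delta_y,\delta_{y'}\rangle .
\]
We say that $Y$ is \emph{$P$-split} if $\cH_Y^P=\cH_Y$. Equivalently, $k(y,y)=1$ for all $y\in Y$.
\end{notation}

\begin{lem}\label{kernel}
The following hold.
\begin{enumerate}
\item The kernel $k$ is $\G$-invariant and nonnegative, and $\sum_{y'}k(y,y')\leq1$ for all $y$.
\item If $Y$ is $P$-split, then $\Tr$ is semifinite on $\cN_Y$ and $(\cM_Y,\Tr)=(P,\tau)\ot(\cN_Y,\Tr)$.
\item If $Y$ is $P$-split, then so is every $\G$-orbit in $Y^n$, for all $n\geq1$.
\end{enumerate}
\end{lem}

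\begin{proof}
Let $c\in\cZ(\cN_Y)$ be the supremum of the projections of finite trace in $\cN_Y$. It commutes with $P$ and $Q$, hence with $M$. Put $\cB=(P\vee\cN_Y)c$. For $a\in\cN_Yc$ positive of finite trace, $x\mapsto\Tr(xa)$ is a normal trace on $P$, so $\Tr(xa)=\tau(x)\Tr(a)$. Hence $(\cB,\Tr)=(P,\tau)\ot(\cN_Yc,\Tr)$.

View a $P$-central vector $\xi\in\cH_Y$ as an operator affiliated with $\cM_Y$. Its polar part and the spectral projections of $|\xi|$ commute with $P$. So the $P$-central vectors are exactly the elements of $L^2(\cN_Yc)$, and therefore $\cH_Y^P=L^2(\cB)$. If this space is all of $\cH_Y$, then $c=1$ and $\cB=\cM_Y$. This proves (2).

Let $E_\cB:c\cM_Yc\to\cB$ be the $\Tr$-preserving conditional expectation. Then $\Pi\delta_y=E_\cB(c\delta_yc)$ is a positive operator of trace at most $1$, and $k(y,y')=\Tr((\Pi\delta_y)\delta_{y'})$. Also, $\Pi$ commutes with conjugation by the $u_g$. This proves (1).

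For (3), the map $\delta_y\otimes_M\delta_{y'}u_g\mapsto\delta_{(y,y')}u_g$ identifies $\cH_Y\otimes_M\cH_{Y'}$ with $\cH_{Y\times Y'}$. By (2), the $P\ot Q$-bimodule $\cH_Y$ is $L^2(P)\otimes L^2(\cN_Y)$. Thus $\cH_{Y^n}=L^2(P)\otimes L^2(\cN_Y)^{\otimes_Qn}$, so $Y^n$ is $P$-split. The bimodule of an orbit is a direct summand of $\cH_{Y^n}$.
\end{proof}

\begin{lem}\label{gauss}
Let $b:\G\to\ell^2(Y,\mathbb R)$ be a $1$-cocycle which vanishes on a subgroup $\Sg$, and assume that $P\prec L(\Sg)$. Then
\[
\|b(g)-\Pi b(g)\|=o(\|b(g)\|)\quad\text{as }\|b(g)\|\to\infty .
\]
\end{lem}

\begin{proof}
Let $(\omega_y)_{y\in Y}$ be independent standard Gaussian variables, permuted by $\G$. Let $A$ be the abelian von Neumann algebra that they generate, and put $\tilde M=A\rtimes\G$. For $t>0$ the formula
\[
\alpha_t(u_g)=\exp\Big(it\sum_yb(g)(y)\,\omega_y\Big)u_g
\]
defines a trace preserving embedding $\alpha_t:M\to\tilde M$. It fixes $L(\Sg)$ pointwise, and $\|\alpha_t(x)-x\|_2\to0$ as $t\to0$ for every $x\in M$.

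Take $p,\phi,v$ as in the definition of $P\prec L(\Sg)$. The projection $v^*v$ commutes with $pPp$, so $v^*v=pr$ for a projection $r\in Q$. Then $xr=v^*\phi(x)v$, and
\[
\|\alpha_t(xr)-xr\|_2\leq2\|\alpha_t(v)-v\|_2\quad\text{for all }x\in(pPp)_1 .
\]
Since $P$ and $Q$ are factors, there are finitely many $a_j,a_j'\in M$ such that every element of $(P)_1$ has the form $\sum_ja_jx_jra_j'$ with $x_j\in(pPp)_1$. Consequently
\[
\varepsilon(t):=\sup_{u\in\mathcal U(P)}\|\alpha_t(u)-u\|_2\to0\quad\text{as }t\to0 .
\]

Let $w$ be the element of least $2$-norm in the closed convex hull of $\{\alpha_t(u)u^*:u\in\mathcal U(P)\}$. Then $\|w\|\leq1$, $\|w-1\|_2\leq\varepsilon(t)$, and $\alpha_t(x)w=wx$ for $x\in P$. If $x\in P$ and $x'\in Q$, then $w^*\alpha_t(x')w$ commutes with $P$, and $w^*\alpha_t(xx')w=x\,w^*\alpha_t(x')w$. So $w^*\alpha_t(M)w\subset L^2(\tilde M)^P$, and therefore
\begin{equation}\label{close}
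\operatorname{dist}\big(\alpha_t(u_g),L^2(\tilde M)^P\big)\leq2\varepsilon(t)\quad\text{for \emph{all} }g\in\G .
\end{equation}

The map $\iota(\delta_yu_g)=\omega_yu_g$ is an $M$-bimodular isometry from $\cH_Y$ to $L^2(\tilde M)$. A Gaussian integral gives
\[
\iota^*(\alpha_t(u_g))=it\exp\big(-t^2\|b(g)\|^2/2\big)\,b(g)u_g .
\]
Apply $\iota^*$ to \eqref{close} with $t=1/\|b(g)\|$. As $2\exp(1/2)<4$, we obtain
\[
\|b(g)-\Pi b(g)\|\leq4\,\varepsilon(1/\|b(g)\|)\,\|b(g)\|.\qedhere
\]
\end{proof}

Now suppose that $\G$ splits over $\Sg$. Identify $\G/\Sg$ with the set of edges of the Bass--Serre tree, let $e_0$ be the edge $\Sg$, and fix a $\G$-invariant orientation. A directed geodesic crosses each of its edges with sign $+1$ or $-1$, according to whether it follows the orientation. In the amalgam case the signs alternate along any geodesic, all degrees are at least $2$, and no two vertices of degree $2$ are adjacent. In the HNN case every vertex has at least two incoming and two outgoing edges.

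\begin{lem}\label{axis}
For every edge $e'\neq e_0$ there is a hyperbolic element $g\in\G$ whose axis contains $e_0$, and either misses $e'$ or crosses $e_0$ and $e'$ with opposite signs.
\end{lem}

\begin{proof}
Let $\gamma$ be the geodesic with first edge $e_0$ and last edge $e'$. If $\gamma$ has an interior vertex of degree at least $3$, let $\gamma'$ follow $\gamma$ up to that vertex and then leave it along one more edge. No line containing $\gamma'$ contains $e'$. If there is no such vertex, we are in the amalgam case and $\gamma$ consists of two edges of opposite signs. We then put $\gamma'=\gamma$.

Extend $\gamma'$ to a longer geodesic whose last edge has the same sign as $e_0$, and write that edge as $ge_0$. Then $g$ sends the first directed edge of this geodesic to the last one. So its translates under the powers of $g$ form a line, which is the axis of $g$.
\end{proof}

\begin{thrm}\label{split}
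If $\G$ splits over $\Sg$ and $P\prec L(\Sg)$, then $\G/\Sg$ is $P$-split.
\end{thrm}

\begin{proof}
Let $o$ be an endpoint of $e_0$ and put $|g|=d(o,go)$. Let $b_g(e)$ be the sign with which the geodesic $[o,go]$ crosses $e$, or $0$ if it does not cross $e$. Then $g\mapsto b_g$ is a cocycle which vanishes on $\Sg$, and $\|b_g\|^2=|g|$. By Lemma \ref{kernel}, the number $m=\sum_{e'}k(e,e')$ is at most $1$ and does not depend on $e$. We have
\begin{equation}\label{energy}
\begin{split}
\|b_g-\Pi b_g\|^2&=|g|-\sum_{e,e'}k(e,e')b_g(e)b_g(e')\\
&=(1-m)|g|+\sum_{e\in[o,go]}\sum_{e'}k(e,e')\big(1-b_g(e)b_g(e')\big).
\end{split}
\end{equation}
All terms in the last line are nonnegative, and their sum is $o(|g|)$ by Lemma \ref{gauss}. So $m=1$.

Let $e'\neq e_0$ and take $g$ as in Lemma \ref{axis}. The geodesic $[o,g^no]$ lies on the axis of $g$, has length $n|g|$, and contains $g^je_0$ for $1\leq j\leq n-1$. For these $j$ we have $b_{g^n}(g^je_0)\,b_{g^n}(g^je')\leq0$. Applying \eqref{energy} to $g^n$ gives $(n-1)k(e_0,e')=o(n)$, so $k(e_0,e')=0$. Hence $k(e_0,e_0)=m=1$.
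\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{known} there is $i$ with $M_i\prec L(\Sg)$. Take $P=M_i$ in the discussion above. If $\Theta$ is an edge intersection, then $Y=\G/\Theta$ is an orbit in a power of $\G/\Sg$. By Theorem \ref{split} and Lemma \ref{kernel}, we have $\cM_Y=P\ot\cN_Y$ and $\Tr$ is semifinite on $\cN_Y$. This proves (1).

The projection $\delta=\delta_\Theta$ has central support $1$ in $\cM_Y$, and $\delta\cM_Y\delta=L(\Theta)\delta$. Choose a nonzero projection $q\in\cN_Y$ of finite trace, with central support $z(q)$. Choose a nonzero projection $p\in P$ with $\Tr(pq)<\Tr(\delta z(q))$. By the comparison theorem, after cutting $q$ by a central projection we may assume that $q\neq0$ and $pq\precsim\delta$. So there is $V\in\cM_Y$ with $V^*V=pq$ and $VV^*=f\delta$, where $f\in L(\Theta)$ is a projection. Define a unital embedding $\phi:pPp\to fL(\Theta)f$ by $\phi(x)\delta=VxV^*$, and put $P_0=\phi(pPp)$.

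The map $\xi\mapsto V^*\delta\xi$ is a unitary
\[
fL^2(M)\longrightarrow pq\cH_Y=pL^2(P)\otimes qL^2(\cN_Y).
\]
It commutes with the right action of $M=P\ot Q$ and carries $\phi(x)$ to $x\otimes1$. Taking commutants of the right actions gives
\[
fMf\cong pPp\ot\operatorname{End}_Q\big(qL^2(\cN_Y)\big),
\]
with $P_0$ corresponding to $pPp\otimes1$. So $P_0$ is a local tensor factor of $M$.

The right $Q$-module $qL^2(\cN_Y)$ has a submodule isomorphic to $rL^2(Q)$, for some nonzero projection $r\in Q$. Let $r_0\in P_0^c$ be the projection corresponding to this submodule. Then $r_0L^2(M)$ and $prL^2(M)$ are isomorphic as $pPp$-$M$-bimodules. Such an isomorphism is left multiplication by a partial isometry of $M$, which conjugates $P_0r_0$ onto $pPpr$. Thus $P_0\sim M_i$, and by Lemma \ref{local}(1) the factor $P_0$ satisfies (2).
\end{proof}

\section{From Tensor Decompositions to Direct Product Decompositions}

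We now study the tensor factors of $L(\G)$ which are direct summands of subgroup algebras. The argument is related to \cite[Theorem 6.1]{DHI16} and \cite[Section 4]{CdSS17}. Here only one of the two factors is assumed to come from a subgroup, and nothing is assumed about the FC-center of that subgroup.

\begin{prop}\label{dichotomy}
Let $\G$ be icc and $M=L(\G)$. Let $H\leqslant\G$, and let $z\in\cZ(L(H))$ be a projection such that $P=L(H)z$ is a local tensor factor of $M$. Put $\Om=vC_\G(H)$ and $F=\FC(H)$. Then $\G=\Om H$, and the following hold.
\begin{enumerate}
\item If $F$ is finite, there is a subgroup $C$ with $\G=C\times\Om$, $H=C\times F$ and $P\sim L(C)$.
\item If $F$ is infinite, then $P\not\sim L(C)$ for every nontrivial direct factor $C$ of $\G$. Moreover, every finitely generated subgroup of $\G$ normalizes arbitrarily large finite subgroups of $F$.
\end{enumerate}
\end{prop}

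\begin{proof}
We have $z\in L(F)$ and $Q:=P^c=(L(H)'\cap M)z\subset L(\Om)$. Since $H$ normalizes $\Om$, the set $\La=\Om H$ is a subgroup, and $zMz=P\vee Q\subset L(\La)$. If $g\notin\La$, then $zu_gz$ lies in $L(\La)$ and is supported on $\La g\La$, so it is zero. Thus the projections $u_gzu_g^*$, for $g$ in distinct left cosets of $\La$, are orthogonal. Hence $\La$ has finite index and $L(\La)$ is a factor. If $g\notin\La$, we now have $(u_\lambda zu_\lambda^*)u_g(u_\mu zu_\mu^*)=0$ for all $\lambda,\mu\in\La$. This is impossible, because the supremum of the $u_\lambda zu_\lambda^*$ is $1$. So $\G=\Om H$, and $\Om$ is normal in $\G$.

The expectation $E_{L(\Om)}$ is $Q$-bimodular and maps $P$ onto $L(F)z$. Therefore
\begin{equation}\label{omega}
zL(\Om)z=L(F)z\ot Q .
\end{equation}

(1) By \eqref{omega}, $\cZ(L(\Om))$ has a minimal projection. The conjugation action of $\G$ on $\cZ(L(\Om))$ is ergodic and trace preserving, so this center is finite dimensional. Then $\FC(\Om)$ is a finite normal subgroup of $\G$, hence trivial. So $L(\Om)$ is a factor and $L(F)z$ is a matrix algebra.

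Let $h\in H$. The automorphism $\operatorname{Ad}u_h$ of $L(\Om)$ fixes $Q$ pointwise and preserves $L(F)z$. By \eqref{omega} it is inner on a corner of the factor $L(\Om)$, so it is inner. Choose $w\in\mathcal U(L(\Om))$ such that $w^*u_h$ commutes with $L(\Om)$, and let $c\in\Om h$ belong to the Fourier support of $w^*u_h$. Then $c\in vC_\G(\Om)$. For every $\omega\in\Om$ the commutator $[\omega,c]$ lies in $\Om\cap vC_\G(\Om)=1$. So $c$ belongs to the centralizer $C$ of $\Om$. It follows that $\G=C\times\Om$.

Now $zMz=L(C)\ot L(F)z\ot Q$, so $P=Q'\cap zMz=L(C)\ot L(F)z$. In particular $P\sim L(C)$. For $c\in C$ the nonzero element $u_cz$ lies in $L(H)$ and is supported on $cH$, so $c\in H$. Hence $H=C\times(H\cap\Om)=C\times F$.

(2) Suppose that $P\sim L(C)$ for a direct factor $C$ of $\G$. Since $C$ is normal, Lemma \ref{subgroups} shows that $H\cap C$ has finite index in both $H$ and $C$. As $C$ is icc, so is $H\cap C$. Then $F\cap C=1$, and $F$ is finite, a contradiction.

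Let $F_0$ be generated by finitely many $H$-conjugacy classes in $F$. The group $H$ acts on $L(F_0)$ through a finite group. If $F_0$ were infinite, $L(F_0)$ would be diffuse, and so would its fixed point algebra. But the latter is a unital subalgebra of $\cZ(L(H))$, which has the minimal projection $z$. So $F_0$ is finite.

Finally, a finite subset of $\G$ is contained in a group $\Om_0H$, where $\Om_0$ is generated by a finite $H$-invariant subset of $\Om$. The centralizer of $\Om_0$ in $F$ has finite index in $F$ and is normal in $H$. By the previous paragraph, it contains arbitrarily large finite normal subgroups of $H$. These are normalized by $\Om_0H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Theorem \ref{A} gives a local tensor factor $P\sim M_i$ of $L(\G)$ with $fL(\Theta)f=P\ot D$. By hypothesis $D$ has a minimal projection $r$, and then $rL(\Theta)r=Pr$ is a cut of $P$. Let $z$ be the central support of $r$ in $L(\Theta)$. Then $L(\Theta)z$ is a II$_1$ factor. By Lemma \ref{local}(2) it is a local tensor factor of $L(\G)$, and $L(\Theta)z\sim M_i$. Parts (1) and (2) follow from Proposition \ref{dichotomy} with $H=\Theta$.

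In case (2) the group $\Theta$ has torsion. The group $\G$ is not finitely generated, since it has no nontrivial finite normal subgroup. It is inner amenable, since the uniform measures on the nontrivial elements of the finite subgroups in (2) cluster at a conjugation invariant mean on $\G\setminus\{1\}$.
\end{proof}

In case (1) the normal subgroup $C$ lies in $\Sg$. So the edge and vertex groups are the direct products of $C$ with their intersections with $\Om$, and $\Om\cong\G/C$ is the corresponding amalgam or HNN-extension. Taking $\Theta=\Sg$ recovers \cite[Theorems A and B]{CdSS17}.

\begin{proof}[Proof of Theorem \ref{B}]
Assume that the edge intersection $\Theta$ is icc and product rigid, and let $M=L(\G)=M_1\ot M_2$. Take $P\sim M_i$ with $fL(\Theta)f=P\ot D$ as in Theorem \ref{A}. Now $D$ is a factor. If it is finite dimensional, the previous proof shows that $L(\Theta)$ is a tensor factor of $M$ with $L(\Theta)\sim M_i$. In this case put $H=\Theta$.

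If $D$ is of type II$_1$, then amplifying gives a decomposition of $L(\Theta)$ into two II$_1$ factors. By product rigidity, $\Theta=H\times H'$ with $L(H)\sim P$ inside $L(\Theta)$. So some algebra $pL(H)pr$, with $p\in L(H)$ and $r\in L(H')$, is unitarily conjugate to a cut of $P$. By Lemma \ref{local}(2), $L(H)$ is a tensor factor of $M$, and $L(H)\sim M_i$. In both cases $H$ is icc, so the decomposition is canonical by Proposition \ref{dichotomy}(1).

Conversely, let $\Sg$ be icc. The group $\G=\Sg\times\mathbb F_2=(\Sg\times\Z)\ast_\Sg(\Sg\times\Z)$ is icc and splits over $\Sg$. Assume that it is product rigid, and let $L(\Sg)=P\ot D$ with $P,D$ of type II$_1$. Then $P\sim L(C)$ in $L(\G)$ for a direct factor $C$ of $\G$. By Lemma \ref{subgroups} the image of $C$ in $\mathbb F_2$ is finite, hence trivial. So $C$ is a direct factor of $\Sg$.

A conjugacy of cuts gives an isomorphism $\phi:pPp\to p'L(C)p'$ and a nonzero $v\in p'L(\G)p$ with $vx=\phi(x)v$ for $x\in pPp$. Replacing $v$ by a nonzero Fourier coefficient with respect to $\mathbb F_2$, and then by the polar part of that coefficient, we may assume that $v$ is a partial isometry in $L(\Sg)$. It conjugates a cut of $P$ onto a cut of $L(C)$ inside $L(\Sg)$. Hence $\Sg$ is product rigid.
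\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
In case a), $\Sg$ is product rigid by \cite[Theorem C]{DHI16}. In case b), $\Sg$ is icc and $L(\Sg)$ is the crossed product of a noncommutative Bernoulli shift of a non-amenable group, which is prime by \cite[Theorem C]{IM19}. So Theorem \ref{B} applies.
\end{proof}

\section{Finite Groups with a Dominant Representation}\label{sec:finite}

Fix $g_1,\dots,g_5\in SL_2(\Z)$ which freely generate a free group $B$. The goal of this section is the following result.

\begin{prop}\label{finite}
There is $\kappa>0$ such that for every sufficiently large prime $p$ there are a finite group $W$ and a homomorphism $\rho:B\to W$ with the following properties.
\begin{enumerate}
\item $L(W)$ has a minimal central projection of trace $1-p^{-2}$.
\item Every nontrivial irreducible representation of $W$ has dimension at least $(p-1)/2$.
\item For every unitary representation of $W$ and every vector $\eta$,
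\[
\max_{w\in W}\|w\eta-\eta\|\leq\kappa\max_{1\leq j\leq5}\|\rho(g_j)\eta-\eta\| .
\]
\item Every element of $\ker\rho$ is congruent to the identity modulo $p$.
\end{enumerate}
\end{prop}

The groups $W$ belong to the class studied by Gagola \cite{Ga83}, but we do not use his results. The proof of (3) follows the method of Alon, Lubotzky and Wigderson for expansion in semidirect products \cite{ALW01}.

\subsection{A linear action with a large regular orbit}
Let $p\geq11$ be a prime, $\Bbbk=\Z/p\Z$ and $G=SL_2(\Bbbk)$. Let $S_d$ be the space of homogeneous polynomials of degree $d$ in $\Bbbk[x,y]$, on which $G$ acts by $gf=f\circ g^{-1}$. Recall that for $d\leq p-1$ the module $S_d$ is irreducible and self-dual.

The polynomial $\vartheta=x^py-xy^p$ is $G$-invariant. It is the product of $p+1$ pairwise non-proportional linear forms, so it divides every form that vanishes on $\Bbbk^2$. The form
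\[
h=x^{2p-2}-x^{p-1}y^{p-1}+y^{2p-2}
\]
takes the value $1$ at every nonzero point of $\Bbbk^2$. We can therefore define
\[
c(g)=(gh-h)/\vartheta\in S_{p-3},
\]
and $c(gg')=c(g)+gc(g')$. For $\xi\in\Bbbk^2$, let $\partial_\xi$ be the derivative in the direction $\xi$, and let $\ell_\xi=\det(\xi,\cdot)\in S_1$. Then $g(\partial_\xi f)=\partial_{g\xi}(gf)$ and $g\ell_\xi=\ell_{g\xi}$. Put $X=\Bbbk^2\oplus S_{p-4}$. For $g\in G$ and $m\in S_{p-5}$, set
\[
g\cdot(\xi,f)=\big(g\xi,\ gf+\partial_{g\xi}c(g)\big),\qquad m\cdot(\xi,f)=(\xi,\ f+\ell_\xi m).
\]
By the identities above, these formulas define a linear action of $K=S_{p-5}\rtimes G$ on $X$.

\begin{lem}\label{orbit}
$K$ acts freely and transitively on $O=\{(\xi,f)\in X:\xi\neq0\}$.
\end{lem}

\begin{proof}
Both $K$ and $O$ have $p^{p-3}(p^2-1)$ elements, so it suffices to prove freeness. As $G$ is transitive on $\Bbbk^2\setminus\{0\}$, we need only consider points $(\xi,f)$ with $\xi=(1,0)$. Suppose that $mg$ fixes such a point. Then $g=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ for some $t\in\Bbbk$, and
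\begin{equation}\label{fixed}
f(x,y)=f(x-ty,y)+\partial_xc(g)+ym .
\end{equation}
Modulo $y^2$ we have $gh-h\equiv(x-ty)^{2p-2}-x^{2p-2}\equiv2tx^{2p-3}y$ and $\vartheta\equiv x^py$. Hence $c(g)\equiv2tx^{p-3}$ modulo $y$. Evaluating \eqref{fixed} at $(1,0)$ gives $0=2t(p-3)=-6t$. So $g=1$. Then \eqref{fixed} reads $ym=0$, and $m=0$.
\end{proof}

\subsection{Expansion}
Let $U$ be a finite abelian group on which $G$ acts by automorphisms. We say that $v\in U$ \emph{detects} a character $\chi$ of $U$ if
\[
\frac1{|G|}\sum_{g\in G}\operatorname{Re}\chi(gv)\leq\frac78 .
\]

\begin{lem}\label{detect}
If $1\leq d\leq p-4$, there is $v\in S_d$ which detects every nontrivial character of $S_d$.
\end{lem}

\begin{proof}
Take $v=x^ay^b$, where $a+b=d$ and $a-b\in\{1,2\}$. Then $a,b\leq(p-3)/2$. Write a nontrivial character as $\chi=\psi\circ\varphi$, where $\psi(s)=\exp(2\pi is/p)$ and $\varphi$ is a nonzero linear functional on $S_d$.

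The function $\Phi(\ell,\ell')=\varphi(\ell^a\ell'^b)$ on $S_1\times S_1$ is a bihomogeneous polynomial of bidegree $(a,b)$. It is not identically zero, because $Gv$ spans $S_d$. Counting roots in one variable at a time, we see that it is nonzero on at least $(p+1-a)(p+1-b)\geq(p+5)^2/4$ pairs of lines in $S_1$. At least $p(p+1)/4$ of these are pairs of distinct lines. For $g$ uniform in $G$, the pair $(\Bbbk gx,\Bbbk gy)$ is uniform among the $p(p+1)$ pairs of distinct lines. So $\varphi(gv)\neq0$ for at least a quarter of the elements $g$.

The diagonal subgroup $T\cong\Bbbk^\times$ multiplies $v$ by the scalars $t^{b-a}$. If $\varphi(gv)\neq0$, the average of $\chi(\,\cdot\,v)$ over the coset $gT$ is
\[
\frac1{p-1}\sum_{t\in\Bbbk^\times}\psi\big(t^{a-b}\varphi(gv)\big).
\]
This equals $-1/(p-1)$ if $a-b=1$. If $a-b=2$, its modulus is at most $(\sqrt p+1)/(p-1)\leq1/2$, by the evaluation of quadratic Gauss sums. So the real part of the average over $G$ is at most $\frac34+\frac14\cdot\frac12=\frac78$.
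\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Let $W=\widehat X\rtimes K$, where $\widehat X$ is the dual group of $X$. Then $L(W)=\ell^\infty(X)\rtimes K$. The central projection $1_O$ has trace $1-p^{-2}$, and by Lemma \ref{orbit} the summand $\ell^\infty(O)\rtimes K$ is a matrix algebra. This proves (1).

Let $U_0\leqslant\widehat X$ be the annihilator of the submodule $S_{p-4}\subset X$. As $G$-modules, $U_0\cong S_1$ and $\widehat X/U_0\cong S_{p-4}$. These two modules and $S_{p-5}$ are irreducible and nontrivial, so each is generated by its commutators with $G$. Hence the normal closure of $G$ is $W$, and a nontrivial representation of $W$ is nontrivial on $G$. Frobenius' lower bound $(p-1)/2$ for the dimension of a nontrivial representation of $G$ gives (2).

By Lemma \ref{detect} we can choose
\begin{itemize}
\item $v_1\in U_0$ detecting every character of $\widehat X$ which is nontrivial on $U_0$;
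\item $v_2\in\widehat X$ detecting every nontrivial character of $\widehat X$ which is trivial on $U_0$;
\item $v_3\in S_{p-5}$ detecting every nontrivial character of $S_{p-5}$.
\end{itemize}
Let $\bar g_j\in G$ be the reduction of $g_j$, and define
\[
\rho(g_1)=\bar g_1,\qquad\rho(g_2)=\bar g_2,\qquad\rho(g_{j+2})=v_j\,\bar g_{j+2}\quad(j=1,2,3).
\]
The composition of $\rho$ with the quotient map $W\to G$ is reduction modulo $p$. This gives (4).

For (3), put $D(w)=\|w\eta-\eta\|$, and $D(Z)=\max_{w\in Z}D(w)$ for $Z\subset W$. The function $D$ is symmetric and subadditive. Let $\varepsilon=\max_jD(\rho(g_j))$. Bourgain and Gamburd \cite[Theorem 1]{BG08} proved that the reductions of a finite set generating a non-elementary subgroup of $SL_2(\Z)$ make the groups $SL_2(\Z/p\Z)$, for large $p$, into an expander family. Applied to $\{g_1,g_2\}$, this gives $D(G)\leq\kappa_0\varepsilon$ with $\kappa_0$ independent of $p$. It follows that $D(v_j)\leq(1+\kappa_0)\varepsilon$, and so $D(gv_jg^{-1})\leq(1+3\kappa_0)\varepsilon$ for all $g\in G$.

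Let $(U,V)$ be either $(\widehat X,\{v_1,v_2\})$ or $(S_{p-5},\{v_3\})$, and let $\eta_0$ be the projection of $\eta$ on the $U$-invariant vectors. Decomposing $\eta$ according to the characters of $U$, we get
\[
\frac14\|\eta-\eta_0\|^2\leq\sum_{v\in V}\frac1{|G|}\sum_{g\in G}D(gvg^{-1})^2\leq2(1+3\kappa_0)^2\varepsilon^2 .
\]
So $D(U)\leq2\|\eta-\eta_0\|\leq6(1+3\kappa_0)\varepsilon$. Since $W=\widehat X\,S_{p-5}\,G$, part (3) holds with $\kappa=12(1+3\kappa_0)+\kappa_0$.
\end{proof}

\section{A Full Group Factor with a Non-canonical Decomposition}\label{sec:example}

\subsection{The group}
Choose inductively large primes $p_1<p_2<\cdots$, with groups $W_n$ and homomorphisms $\rho_n$ as in Proposition \ref{finite}, such that
\begin{equation}\label{growth}
(p_n-1)/2\geq4|F_{n-1}|,\quad\text{where }F_n=W_1\times\dots\times W_n\text{ and }F_0=1 .
\end{equation}
Let $\mathbf W=\prod_nW_n$, a compact group, and let $F=\bigoplus_nW_n$. By Proposition \ref{finite}(4), the map $\rho=(\rho_n)_n:B\to\mathbf W$ is injective and its image meets $F$ trivially. We identify $B$ with its image and put
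\[
\Sg=FB\cong F\rtimes B,\qquad\Sg_n=\{\sigma\in\Sg:\sigma_1=\dots=\sigma_n=1\}.
\]
Thus $\Sg_0=\Sg$, $\Sg_{n-1}=W_n\times\Sg_n$, $\Sg=F_n\times\Sg_n$ and $\bigcap_n\Sg_n=1$. Define
\[
A_0=\mathbb F_2,\qquad A_n=(A_{n-1}\times W_n)\ast\langle t_n\rangle,\qquad\G^{(n)}=A_n\times\Sg_n,
\]
where $t_n$ has infinite order. There are natural inclusions
\[
\G^{(n-1)}=A_{n-1}\times(W_n\times\Sg_n)=(A_{n-1}\times W_n)\times\Sg_n\leqslant\G^{(n)},
\]
and we let $\G=\bigcup_n\G^{(n)}$.

\begin{lem}\label{group}
The following hold.
\begin{enumerate}
\item $\G$ is an amalgam over $\Sg$ with both indices infinite, and $\bigcap_{g\in\G}g\Sg g^{-1}=1$.
\item The centralizer of $a\in A_0\setminus\{1\}$ in $\G$ is $C_{A_0}(a)\times\Sg$, and $\G$ is icc.
\item No finite index subgroup of $\G$ is a direct product of two nontrivial groups.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $\G^{(n)}$ is obtained from $\G^{(n-1)}$ by adding the generator $t_n$ and the relations $[t_n,\Sg_n]=1$. Hence
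\[
\G=(A_0\times\Sg)\ast_\Sg\big\langle\Sg,t_1,t_2,\ldots\mid[t_n,\Sg_n]=1,\ n\geq1\big\rangle .
\]
In $A_n$ we have $F_n\cap t_nF_nt_n^{-1}=1$, so $\Sg\cap t_n\Sg t_n^{-1}=\Sg_n$. These groups have trivial intersection.

(2) In a free product, the centralizer of a nontrivial element of a free factor lies in that factor. By induction, $C_{A_n}(a)=C_{A_0}(a)\times F_n$, which gives the formula. An element of $\FC(\G)$ commutes with a finite index subgroup of $A_0$, so it lies in $\Sg$. Since $\FC(\G)$ is normal, it is trivial by (1).

(3) Let $\pi_n:\G^{(n)}\to A_n$ be the projection. If $\gamma=(a,\sigma)\in A_m\times\Sg_m$ and $n>m$, then
\[
\pi_n(\gamma)=(a,\sigma_{m+1},\dots,\sigma_n)\in A_m\times W_{m+1}\times\dots\times W_n\leqslant A_n .
\]
So if $\gamma\neq1$, then $\pi_n(\gamma)\neq1$ for all large $n$. Suppose that $N_1\times N_2$ has finite index in $\G$, with $N_1,N_2\neq1$. For large $n$, the groups $\pi_n(N_i\cap\G^{(n)})$ are nontrivial commuting normal subgroups of a finite index subgroup of $A_n$. The group $A_n$ is icc and virtually free. So these two subgroups are infinite, and they meet a nonabelian free subgroup of finite index in nontrivial commuting normal subgroups. This is impossible.
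\end{proof}

\subsection{The tensor decomposition}
Let $e_n\in L(W_n)$ be the projection from Proposition \ref{finite}(1). Since $\Sg/F$ is icc, we have $\FC(\Sg)=F$. The groups $F$, $\Sg$ and $\mathbf W$ have the same orbits on $F$ under conjugation. Hence
\[
\cZ:=\cZ(L(\Sg))=\cZ(L(F))=\overline{\bigotimes}_n\cZ(L(W_n)).
\]
As $\sum_n\tau(1-e_n)=\sum_np_n^{-2}<\infty$, the Borel--Cantelli lemma shows that $\cZ$ is purely atomic. Its minimal projections have the form $yz_n$, where $y$ is a minimal central projection of $L(F_n)$ and
\[
z_n=\prod_{m>n}e_m\in L(\Sg_n).
\]
In particular $z=z_0$ is a minimal projection of $\cZ$, and $P=L(\Sg)z$ is a II$_1$ factor.

\begin{prop}\label{nonprime}
$P$ is a local tensor factor of $M=L(\G)$, and $M$ is not prime.
\end{prop}

\begin{proof}
Write $z=y_n\otimes z_n\in L(A_n)\ot L(\Sg_n)$, where $y_n=e_1\cdots e_n$. Then
\[
zL(\G^{(n)})z=y_nL(A_n)y_n\ot L(\Sg_n)z_n\qquad\text{and}\qquad P=L(F_n)y_n\ot L(\Sg_n)z_n .
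\]
The algebra $L(F_n)y_n$ is a unital matrix subalgebra of $y_nL(A_n)y_n$, so it is a tensor factor of it. Therefore $zL(\G^{(n)})z$ is generated by $P$ and $P'\cap zL(\G^{(n)})z$. Since $P$ does not depend on $n$, we conclude that $zMz=P\ot Q$ with $Q=P'\cap zMz$. The factor $Q$ contains $L(A_0)z$, so it is of type II$_1$. Thus $M\cong P^{1/\tau(z)}\ot Q$.
\end{proof}

\subsection{Fullness}

\begin{lem}\label{gap}
Let $\eta$ be a vector in a continuous unitary representation of $\mathbf W$ which has no nonzero invariant vectors. Then $\sum_{j=1}^5\|g_j\eta-\eta\|^2\geq(8\kappa^2)^{-2}\|\eta\|^2$.
\end{lem}

\begin{proof}
The inequality passes to direct sums, so we may assume that the representation is irreducible and $\|\eta\|=1$. The representation then has the form $\sigma\otimes\pi$, where $\sigma$ is an irreducible representation of some $F_{n-1}$ and $\pi$ is a nontrivial irreducible representation of $W_n$. By \eqref{growth} and Proposition \ref{finite}(2), $\dim\pi\geq4\dim\sigma$.

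Put $\varepsilon=\max_j\|g_j\eta-\eta\|$. Let $a$ be the density matrix of the vector state of $\eta$ restricted to the second tensor factor. It has trace $1$ and rank at most $\dim\sigma$. Conjugation by $\pi(\rho_n(g_j))$ moves $a$ by at most $2\varepsilon$ in trace norm. By the Powers--St{\o}rmer inequality, it moves $a^{1/2}$ by at most $\sqrt{2\varepsilon}$ in Hilbert--Schmidt norm. By Proposition \ref{finite}(3), the unit vector $a^{1/2}$ is then within $\kappa\sqrt{2\varepsilon}$ of its average over $W_n$. This average is a scalar matrix whose Hilbert--Schmidt norm is
\[
\Tr(a^{1/2})/\sqrt{\dim\pi}\leq\sqrt{\dim\sigma/\dim\pi}\leq1/2 .
\]
So $\kappa\sqrt{2\varepsilon}\geq1/2$, that is, $\varepsilon\geq(8\kappa^2)^{-1}$.
\end{proof}

\begin{prop}\label{full}
$L(\G)$ is full.
\end{prop}

\begin{proof}
Consider the decomposition
\[
\ell^2(\G)\ominus L^2(\cZ)=\ell^2(\G\setminus\Sg)\oplus\ell^2(\Sg\setminus F)\oplus\big(\ell^2(F)\ominus L^2(\cZ)\big),
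\]
which is invariant under conjugation by $A_0\times B$. By Lemma \ref{group}(2), $A_0$ acts on $\G\setminus\Sg$ with cyclic stabilizers. The stabilizer in $B$ of an element of $\Sg\setminus F$ centralizes its nontrivial image in $\Sg/F\cong B$, so it is also cyclic. A permutation representation of a non-amenable group with amenable stabilizers has no almost invariant vectors. So the first two summands have none. The conjugation representation of $\mathbf W$ on $\ell^2(F)$ is continuous, and its space of invariant vectors is $L^2(\cZ)$. By Lemma \ref{gap}, the third summand has no almost invariant vectors either.

It follows that every bounded central sequence $(x_k)$ in $L(\G)$ satisfies $\|x_k-E_\cZ(x_k)\|_2\to0$. Since $\cZ$ is abelian and purely atomic, its unit ball is compact for $\|\cdot\|_2$. So every subsequence of $(x_k)$ has a further subsequence which converges in $\|\cdot\|_2$. The limit is central, hence scalar. Thus $\|x_k-\tau(x_k)1\|_2\to0$.
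\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Parts (1) and (2) follow from Lemma \ref{group} and Propositions \ref{nonprime} and \ref{full}.

For (3), every factor summand $L(\Sg)yz_n=L(F_n)y\ot L(\Sg_n)z_n$ of $L(\Sg)$ is an amplification of $P$. Suppose that two commuting diffuse subalgebras $N_1,N_2$ generate a finite index subalgebra in a corner of $L(\Sg)$. Cutting by a minimal central projection, we may assume that the corner is a factor. Then $N_1\vee N_2$ has finite dimensional center. Cutting by a minimal projection of this center, and then by a small projection of $N_1$, we may assume that $N_1$ and $N_2$ are II$_1$ subfactors of a corner of $P$.

Now $P=R\rtimes B=(R\rtimes\Z)\ast_R(R\rtimes\mathbb F_4)$, where $R=L(F)z$ is hyperfinite. As a local tensor factor of a full factor, $P$ is full. In particular it is not amenable, so it is not amenable relative to $R$. Theorem \ref{known} gives $N_i\prec R$ for some $i$. Then $N_i$ is hyperfinite by \cite{Co76}, and $N_1\vee N_2=N_1\ot N_2$ has property Gamma. But finite index subfactors of full factors are full \cite[Proposition 1.11]{PP86}, a contradiction.
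\end{proof}

\begin{Remarks}\label{final}
(1) Theorem \ref{D} shows that the finite-by-icc hypothesis in \cite[Theorem A]{CdSS17} cannot be omitted, even for full factors. It is therefore also needed in the restatement \cite[Theorem 6.1]{CdSS17}, where it is not repeated. The primeness hypothesis cannot be omitted either. Indeed, for the group $\G$ above, $\G\times\mathbb F_2$ splits over the icc group $\G$ and has a full factor by \cite{Co76}, and the proof of Theorem \ref{B} shows that it is not product rigid.

(2) By Theorem \ref{C}, any group with the properties in Theorem \ref{D} is inner amenable and not finitely generated. If an icc group $\Sg$ is not inner amenable, then neither is $\Sg\times\mathbb F_2$. So by the proof of Theorem \ref{B}, the following question has the same answer for amalgams as for arbitrary groups. We leave it open.
\end{Remarks}

\begin{question}
Is every icc group which is not inner amenable product rigid?
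\end{question}

\end{document}
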